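\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The symmetry breaking threshold for the H\'enon equation]{The symmetry breaking threshold for the H\'enon equation on the ball and on the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $-\Delta u=|x|^\alpha u^{p-1}$ in the unit ball we prove that there is a single threshold $\alpha^*$ up to which the ground state is radial, and that $\alpha^*$ is exactly the value at which the radial solution becomes linearly unstable. This holds in every dimension $N\ge2$ for $p$ close to $2$, and in high dimension for $p$ in any prescribed proper initial fraction of the subcritical interval. For $-\Delta u=||x|-2|^\alpha u^{p-1}$, $1<|x|<3$, both conclusions are false in high dimension: as $\alpha$ grows, radial symmetry is broken, restored, and broken again.
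\end{abstract}

\maketitle

\section{Introduction}

We study the symmetry of least energy solutions of
\begin{equation}\label{eq}
\begin{cases}
-\Delta u=\Psi_\alpha u^{p-1}&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\alpha>0$ and $2<p<2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$. Two cases are treated. In the first, $\Omega$ is the unit ball of $\R^N$ and $\Psi_\alpha=|x|^\alpha$, so that \eqref{eq} is the H\'enon equation \cite{He}. In the second, $\Omega=\{1<|x|<3\}$ and $\Psi_\alpha=||x|-2|^\alpha$. A \emph{ground state} is a solution that minimizes
\[
R_{\alpha,p}(u)=\frac{\int_\Omega|\nabla u|^2\,dx}{\left(\int_\Omega\Psi_\alpha|u|^p\,dx\right)^{2/p}},\qquad u\in H^1_0(\Omega)\setminus\{0\}.
\]

In the ball there is exactly one radial solution $u_\alpha$ \cite{Ni,NN}. Smets, Su and Willem \cite{SSW} proved that it is not a ground state for $\alpha$ large, and estimated the transition for $p$ near $2$ and near $2^*$. Calanchi, Secchi and Terraneo \cite{CST} introduced the problem on the annulus and proved symmetry breaking there, both for $\alpha$ large and for $p$ near $2^*$. Related weights are considered in \cite{MS}.

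Later work on the ball describes the ground states as $\alpha\to\infty$ \cite{BW} and finds nonradial solutions bifurcating from $u_\alpha$ \cite{AG,KW}. Symmetry is known when $\alpha$ is small, or when $p$ is close to $2$ and $\alpha$ is fixed; see \cite{SSW,AG} and the account in \cite{Du}. Recently Du \cite{Du} proved symmetry breaking under the explicit condition $(p-2)(\alpha+N-2)\ge4$. The transition itself has been computed numerically \cite{SSW,CLXY}.

These results leave two basic questions. Do the values of $\alpha$ with a radial ground state form an interval? Is the least energy radial solution a ground state whenever it is \emph{linearly stable}, that is, of Morse index one? For the Caffarelli--Kohn--Nirenberg inequalities, Dolbeault, Esteban and Loss \cite{DEL} answered the corresponding questions affirmatively, by a method that uses the explicit form of the radial optimizer. For the H\'enon equation there is no such formula, and to our knowledge neither question had been settled for any $N\ge2$ and any $p$.

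\medskip

We show that the answers are positive in the ball, in a range of exponents described below, and negative in the annulus. Section~\ref{s:radial} collects estimates for a one-dimensional problem.

In Section~\ref{s:ball} we prove the result for the ball, Theorem~\ref{t:ball}. For each $\theta\in(0,1)$ there is $\eps_\theta>0$, \emph{independent of the dimension}, such that if
\begin{equation}\label{range}
0<p-2\le\min\{\eps_\theta,\ \theta(2^*-2)\},
\end{equation}
then the ground state is radial if and only if $u_\alpha$ is linearly stable, and this happens if and only if $\alpha\le\alpha^*(N,p)$. For $N$ large, \eqref{range} is the whole interval $2<p\le2+\theta(2^*-2)$.

In Section~\ref{s:near} we compute $\alpha^*$ up to a bounded error. We also show that just beyond $\alpha^*$ the ground state is unique up to rotations and branches off $u_{\alpha^*}$.

Section~\ref{s:annulus} deals with the annulus in high dimension. There the ground states pass from radial to nonradial, back to radial, and again to nonradial. Moreover, for a whole range of $\alpha$ the least energy radial solutions are linearly stable but are not ground states (Theorem~\ref{t:annulus}).

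Two tools come from earlier work: Beckner's inequality on the sphere \cite{Be}, and the improved interpolation inequality of Dolbeault, Esteban, Kowalczyk and Loss \cite{DEKL}. Reducing symmetry to a one-dimensional problem through an inequality on the sphere is an idea of \cite{DEL0}; by itself it stops short of the threshold. We close the gap by showing that the loss in this reduction is of fourth order in the nonradial component and is dominated by a fourth order gain. Quartic remainders of this kind also appear in \cite{Fr}.

We do not reach the full subcritical range. The constant $\eps_\theta$ is not computed, and for given $N$ the two questions remain open in the ball when $p$ lies outside \eqref{range}.

\section{Estimates for the radial level}\label{s:radial}

Throughout the paper $\eps=p-2\in(0,1]$. For $\mu\ge0$ let $X_\mu$ be the space of locally absolutely continuous functions on $[0,\infty)$ with
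\[
v(0)=0,\qquad Q_\mu(v)=\int_0^\infty(v'^2+\mu^2v^2)\,dt<\infty .
\]
Note that $v(t)^2\le tQ_\mu(v)$ and $\mu v(t)^2\le Q_\mu(v)$. We write $\|v\|_q^q=\int_0^\infty e^{-t}|v|^q\,dt$. For a positive weight $W$ in $Y=L^1((0,\infty),e^{t/2}dt)$ we set
\[
\sigma(\mu)=\min_{X_\mu\setminus\{0\}}\frac{Q_\mu(v)}{\|v\|_p^2},\qquad
\Lambda_W(\mu)=\min_{X_\mu\setminus\{0\}}\frac{Q_\mu(v)}{\int Wv^2}.
\]
The function $\sigma$ is nondecreasing, and concave in $\mu^2$. Let $\psi_{\mu,W}$ be the positive minimizer for $\Lambda_W(\mu)$ with $\int W\psi_{\mu,W}^2=1$. When $W=e^{-t}$ we drop the index $W$. If $j_\ell$ is the first positive zero of the Bessel function $J_\ell$, then
\[
\psi_\mu(t)=\mathrm{const}\cdot J_{2\mu}(j_{2\mu}e^{-t/2}),\qquad \Lambda(\mu)=\tfrac14j_{2\mu}^2\ge\max\{1,\mu^2\}.
\]

\begin{lemma}\label{l:bessel}
The function $\varphi(\mu)=\mu\Lambda'(\mu)/\Lambda(\mu)$ satisfies $\varphi(0)=0$, $\varphi'>0$ on $[0,\infty)$, and $\varphi(\mu)\to2$ as $\mu\to\infty$.
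\end{lemma}

\begin{proof}
Watson's formula \cite[\S15.6]{Wa} reads
\[
\frac{dj_\ell}{d\ell}=2j_\ell\int_0^\infty K_0(2j_\ell\sinh s)e^{-2\ell s}\,ds .
\]
It gives $\varphi'(0)>0$ and, for $\ell=2\mu>0$,
\[
\varphi(\mu)=\frac{2\ell}{j_\ell}\frac{dj_\ell}{d\ell}=4\int_0^\infty K_0\big(2j_\ell\sinh(s/\ell)\big)e^{-2s}\,ds .
\]
Since $j_\ell>\ell$, $K_0'<0$ and $\int_0^\infty K_0(s)e^{-s}ds=1$, we get $\varphi<2$. Hence
\[
\ell\,\partial_\ell\log\big(j_\ell\sinh(s/\ell)\big)=\varphi/2-(s/\ell)\coth(s/\ell)<0,
\]
and so $\varphi'>0$. The limit follows from $j_\ell/\ell\to1$.
\end{proof}

In the rest of this section $L>0$ is fixed. Positive constants $c,C$, which may change from line to line, depend only on $L$. So does the meaning of ``$\eps$ small''.

\begin{lemma}\label{l:linear}
There is $\delta>0$ such that the following holds for $\mu,\mu'\in[0,L]$ and positive $W,W'$ within distance $\delta$ of $e^{-t}$ in $Y$.
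\begin{itemize}
\item[i)] $\|\log\Lambda_W-\log\Lambda_{W'}\|_{C^2[0,L]}\le C\|W-W'\|_Y$.
\item[ii)] $c\min\{t,1\}\le e^{\mu t}\psi_{\mu,W}(t)\le C\min\{t,1\}$, and
\[
|\log\psi_{\mu,W}(t)-\log\psi_{\mu',W'}(t)|\le C(1+t)\big(|\mu-\mu'|+\|W-W'\|_Y\big).
\]
\item[iii)] If $\eta\in X_\mu$ and $\int W\psi_{\mu,W}\eta=0$, then $\Lambda_W(\mu)\int W\eta^2\le(1-c)Q_\mu(\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $e^{-\mu t}y$ solves $-\psi''+\mu^2\psi=\lambda W\psi$ if
\[
y(t)=1-\lambda\int_t^\infty\frac{1-e^{-2\mu(s-t)}}{2\mu}\,W(s)y(s)\,ds .
\]
For complex $\mu$ with $\operatorname{Re}\mu>-1/8$, the kernel and its $t$-derivative are bounded by $Ce^{s/2}$. So this Volterra equation has a solution in $C^1_b[0,\infty)$ that is analytic in $(\mu,\lambda,W)$.

For $W=e^{-t}$, the value $\lambda=\Lambda(\mu)$ is a simple zero of $y(0)$, and the corresponding $y$ is comparable to $\min\{t,1\}$. By the implicit function theorem and the compactness of $[0,L]$, this zero continues analytically to a uniform neighbourhood, and $y$ stays comparable to $\min\{t,1\}$. Being positive, $e^{-\mu t}y$ is the first eigenfunction. This proves i) and ii).

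Finally $|\int(W-e^{-t})v^2|\le\delta Q_\mu(v)$. By the min--max principle, the reciprocals of the first two eigenvalues move by at most $\delta$. For $W=e^{-t}$ these eigenvalues are given by the first two zeros of $J_{2\mu}$, so they are uniformly separated. This proves iii).
\end{proof}

\begin{lemma}\label{l:U}
For $\eps$ small and $m\in[0,L]$, the level $\sigma(m)$ has a unique positive minimizer $U_m$ with $\|U_m\|_p=1$. If $W_m=e^{-t}U_m^\eps$, then $U_m=\psi_{m,W_m}$, $\sigma(m)=\Lambda_{W_m}(m)$, and
\[
W_m\le Ce^{-t},\qquad\|W_m-e^{-t}\|_Y\le C\eps,\qquad\|W_m-W_{m'}\|_Y\le C\eps|m-m'| .
\]
Moreover $\sigma=\Lambda+O(\eps)$ on $[0,L]$, and $\sigma'/\sigma=\Lambda'/\Lambda+O(\eps)$ almost everywhere in $(0,L)$.
\end{lemma}

\begin{proof}
Let $U$ be any normalized positive minimizer and $W=e^{-t}U^\eps$. We have $c\le\sigma(m)\le C$, hence $U\le C\sqrt t$. Therefore a fixed interval $[1/C,C]$ carries half of $\int e^{-t}U^p$. Now $-U''+m^2U=\sigma(m)WU$, and the Green function of the operator on the left is at least $\min\{t,1\}\min\{s,1\}e^{-m(t+s)}$. Thus $U\ge c\min\{t,1\}e^{-mt}$.

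It follows that $|\log U|\le C(1+t+|\log t|)$, so $\|W-e^{-t}\|_Y\le C\eps$. Lemma~\ref{l:linear} applies and gives $U=\psi_{m,W}\le C$. For two minimizers, with parameters $m,m'$ and weights $W,W'$, part ii) of that lemma gives
\[
\|W-W'\|_Y\le C\eps\big(|m-m'|+\|W-W'\|_Y\big).
\]
This yields uniqueness and the Lipschitz bound. By H\"older's inequality $\sigma\le\Lambda_{W_m}$, with equality at $m$. So $\sigma'(m)=\Lambda_{W_m}'(m)$ whenever $\sigma'(m)$ exists, and part i) completes the proof.
\end{proof}

\begin{lemma}\label{l:large}
For every $\delta>0$ there is $M>0$ such that, for $\eps$ small depending only on $\delta$, we have $\mu\sigma'(\mu)/\sigma(\mu)\ge2-\delta$ for almost every $\mu\ge M$.
\end{lemma}

\begin{proof}
Let $U$ be a normalized minimizer at a point where $\sigma$ is differentiable. Then $\sigma'=2\mu\int U^2$ and $1\le(\sigma/\mu)^{\eps/2}\int U^2$, so
\[
\mu\sigma'/\sigma\ge2\big(\mu^{1+2/p}/\sigma\big)^{p/2}.
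\]
Testing with $\sin(\pi\mu t/\ell)$ on $[0,\ell/\mu]$ gives $\sigma\le\mu^{1+2/p}(1+\pi^2\ell^{-2})\,\ell^{\eps/p}e^{\ell/\mu}$. Choose $\ell$ large, then $M$ large and $\eps$ small.
\end{proof}

The next inequality measures the loss caused by replacing the $L^p$ norm with its linearization at $U_m$.

\begin{proposition}\label{p:two}
Let $\eps$ be small, $0\le m\le\mu\le L$, $1\le\lambda\le2$ and $W=W_m$. Decompose $v_0\in X_m$ and $v_1\in X_\mu$ orthogonally in $L^2(W\,dt)$ as
\[
v_0=s_0U_m+\eta_0,\qquad v_1=s_1\psi_{\mu,W}+\eta_1 .
\]
Then, with the convention $0/0=0$,
\begin{multline}\label{two}
\|v_0^2+\lambda v_1^2\|_{p/2}\le\frac{Q_m(v_0)}{\sigma(m)}+\frac{\lambda Q_\mu(v_1)}{\Lambda_W(\mu)}\\
-c\big(Q_m(\eta_0)+Q_\mu(\eta_1)\big)+C\eps(\mu-m)^2\frac{s_1^4}{s_0^2+s_1^2}.
\end{multline}
In particular, taking $v_0=0$,
\begin{equation}\label{sigmaLambda}
\sigma(\mu)\ge\big(1-C\eps(\mu-m)^2\big)\Lambda_W(\mu).
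\end{equation}
\end{proposition}

\begin{proof}
Write $U=U_m$, $\psi=\psi_{\mu,W}$ and $r=2+1/(2L+2)$. We may assume $p<r$. Let $[\,\cdot\,]_q$ denote the $L^q$ norm for the probability measure $WU^2dt=e^{-t}U^pdt$. For any function $g$ and any constant $g_0$,
\begin{equation}\label{roth}
[g]_p^2-[g]_2^2\le\frac{1/2-1/p}{1/2-1/r}\big([g]_r^2-[g]_2^2\big)\le C\eps\,[g-g_0]_r^2 .
\end{equation}
The first inequality holds because $[g]_q^2$ is convex in $1/q$. For the second, let $\bar g$ be the mean of $g$. Differentiating $s\mapsto[\bar g+s(g-\bar g)]_r^2$ twice gives the standard bound $[g]_r^2\le\bar g^2+(r-1)[g-\bar g]_r^2$. Moreover $\bar g^2\le[g]_2^2$ and $[g-\bar g]_r\le2[g-g_0]_r$.

Take $g=(v_0^2+\lambda v_1^2)^{1/2}/U$ and $g_0=(s_0^2+\lambda s_1^2)^{1/2}$. Then $[g]_p^2$ is the left side of \eqref{two}. By Lemma~\ref{l:linear} iii), $[g]_2^2=\int W(v_0^2+\lambda v_1^2)$ is bounded by the first three terms on the right. Furthermore
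\[
|g-g_0|\le\frac{|\eta_0|+\sqrt\lambda\,|\eta_1|}{U}+\frac{\lambda s_1^2}{g_0}\Big|\frac{\psi^2}{U^2}-1\Big| .
\]
Lemma~\ref{l:linear} ii) gives $|\psi^2/U^2-1|\le C(\mu-m)(1+t)$. Since $(r-p)m\le1/2$ and $\eta_1^2\le tQ_\mu(\eta_1)$, it also gives $[\eta_1/U]_r^2\le CQ_\mu(\eta_1)$, and likewise for $\eta_0$. Insert these bounds in \eqref{roth}. For $\eps$ small, the terms containing $\eta_0$ and $\eta_1$ are absorbed.
\end{proof}

\section{Symmetry in the ball up to the instability threshold}\label{s:ball}

In this section and the next, $\Omega$ is the unit ball and $\Psi_\alpha=|x|^\alpha$. Constants depend only on $\theta$.

\begin{theorem}\label{t:ball}
For every $\theta\in(0,1)$ there is $\eps_\theta>0$ with the following property. If $N\ge2$ and $p$ satisfies \eqref{range}, then there is $\alpha^*=\alpha^*(N,p)>0$ such that
\begin{itemize}
\item[i)] for $0<\alpha\le\alpha^*$, the radial solution $u_\alpha$ is the only ground state;
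\item[ii)] for $\alpha>\alpha^*$, the Morse index of $u_\alpha$ is at least $N+1$, and no ground state is radial.
\end{itemize}
\end{theorem}

The proof compares the energy of each spherical harmonic with its contribution to the $L^p$ norm. Far below the threshold every nonradial harmonic costs more than it contributes. Near the threshold the first harmonic is critical, and \eqref{two} loses an amount of order $\eps^3$. The higher harmonics have a margin of order $\eps^2$, which we convert into a gain on the first one.

Set
\[
n=N-1,\quad\nu=\frac{N-2}2,\quad h=\frac1{\alpha+2-\nu\eps},\quad\mu_k=(\nu+k)h,\quad m=\mu_0 .
\]
By \eqref{range}, $\nu\eps\le2\theta$. Let $d\omega$ be the uniform probability measure on $\Sn$ and $|\cdot|_q$ the corresponding norms. For $f\in L^2(\Sn)$, let $f_k$ be the $L^2$ norm of its component of degree $k$.

Write $x=e^{-ht}\omega$, $u(x)=|x|^{-\nu}w(t,\omega)$ and $\rho(t)=|w(t,\cdot)|_p$. Up to a constant factor, $R_{\alpha,p}(u)$ equals $\E(w)/\|\rho\|_p^2$, where
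\begin{equation}\label{modes}
\E(w)=\int_0^\infty\!\!\int_{\Sn}\big(w_t^2+m^2w^2+h^2|\nabla_\omega w|^2\big)\,d\omega\,dt\ge\sum_{k\ge0}Q_{\mu_k}(w_k).
\end{equation}
Here we used $\nu^2+k(k+n-1)=(\nu+k)^2$. The radial level is $\sigma(m)$.

Beckner's inequality \cite{Be}, the dual of the sharp Hardy--Littlewood--Sobolev inequality, states that for $n\ge1$ and $2<p<\infty$
\begin{equation}\label{beckner}
|f|_p^2\le\sum_{k\ge0}\gamma_kf_k^2,\qquad\gamma_0=1,\qquad\frac{\gamma_{k+1}}{\gamma_k}=1+\frac{n\eps}{n+kp}.
\end{equation}
In particular $\gamma_1=p-1$.

\begin{lemma}\label{l:crit}
If $\sigma(\mu_k)>\gamma_k\sigma(m)$ for every $k\ge1$, then every ground state is radial.
\end{lemma}

\begin{proof}
By \eqref{beckner}, the triangle inequality in $L^{p/2}$ and \eqref{modes},
\[
\|\rho\|_p^2\le\sum_k\gamma_k\|w_k\|_p^2\le\sum_k\frac{\gamma_k}{\sigma(\mu_k)}Q_{\mu_k}(w_k)\le\frac{\E(w)}{\sigma(m)} .
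\]
The last inequality is strict unless $w$ is radial.
\end{proof}

\begin{lemma}\label{l:step}
There are $M,C_1>0$ such that, for $\eps$ small,
\[
\frac{\sigma(\mu_{k+1})}{\sigma(\mu_k)}>\frac{\gamma_{k+1}}{\gamma_k}\qquad\text{whenever $\mu_k\ge M$ or $h\ge C_1\eps$.}
\]
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{l:large} with $\delta=1-\theta$. If $\mu_k\ge M$, then
\[
\log\frac{\sigma(\mu_{k+1})}{\sigma(\mu_k)}\ge\frac{1+\theta}{\nu+k+1/2}>\frac{2\theta+\eps/2}{\nu+k+1/2}\ge\frac{n\eps}{n+2k}\ge\log\frac{\gamma_{k+1}}{\gamma_k}.
\]
If $\mu_k<M$, Lemmas~\ref{l:bessel} and~\ref{l:U} show that the left side is at least $c\min\{h,1\}$. The right side is at most $\eps$, so we can take $C_1=2/c$.
\end{proof}

Put $h_0=\min\{C_1\eps,M/\nu\}$, with $M/0=\infty$. The last two lemmas settle the case $h\ge h_0$. From now on
\[
h\le h_0,\qquad L=M+2,\qquad g=\log\Lambda_{W_m}.
\]
By Lemmas~\ref{l:bessel}--\ref{l:U},
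\begin{equation}\label{convex}
\|g-\log\Lambda\|_{C^2[0,L]}\le C\eps,\qquad(\mu g'(\mu))'\ge c\quad\text{on }[0,L].
\end{equation}
On functions of degree $k$, the linearization at $u_\alpha$ is given by the form
\[
Q_{\mu_k}(v)-(p-1)\sigma(m)\int W_mv^2 .
\]
For $k=0$ this form has exactly one negative direction, by Lemma~\ref{l:linear} iii). So $u_\alpha$ is linearly stable if and only if
\begin{equation}\label{stable}
F(h):=g(m+h)-g(m)\ge\log(1+\eps),
\end{equation}
and otherwise its Morse index is at least $N+1$.

\begin{lemma}\label{l:gap}
If $h\le h_0$ and \eqref{stable} holds, then
\[
\sigma(\mu_k)\ge\gamma_k\,\sigma(m)\big(1+c\min\{1,k^2h^2\}\big)\qquad\text{for all }k\ge2 .
\]
\end{lemma}

\begin{proof}
Since $F(h)\le Ch$, condition \eqref{stable} gives $h\ge c\eps$. Let $k_1$ be the first index with $\mu_{k_1}\ge M+1$. For $k<k_1$ set
\[
\Delta_k=g(\mu_{k+1})-g(\mu_k),\qquad\beta=\frac{nh}p=m+O(\eps),\qquad x_k=\frac\beta{\beta+kh}.
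\]
Then $\gamma_{k+1}/\gamma_k=1+\eps x_k$. For $s\in[0,h]$, \eqref{convex} shows that the function $y\mapsto(\beta+y)g'(m+s+y)$ has derivative at least $c$ on $[0,kh]$. Integrating in $y$ and $s$ gives $(\beta+kh)\Delta_k\ge\beta\Delta_0+ckh^2$. By \eqref{stable},
\[
\Delta_k\ge x_k\log(1+\eps)+ch(1-x_k).
\]
On the other hand, $\log(1+\eps x)\le x\log(1+\eps)+\eps^2(1-x)$ for $x\in[0,1]$. Therefore
\[
\Delta_k-\log\frac{\gamma_{k+1}}{\gamma_k}\ge(ch-\eps^2)\frac{kh}{\beta+kh}\ge c'kh^2 .
\]
Summing, and using \eqref{sigmaLambda}, we get the claim for $2\le k\le k_1$. For $k\ge k_1$ the ratio $\sigma(\mu_k)/\gamma_k$ increases by Lemma~\ref{l:step}. Since $k_1h\ge1$, the claim follows for all $k$.
\end{proof}

We now add a quartic remainder to Beckner's inequality.

\begin{lemma}\label{l:sphere}
Let $\nu\eps\le2\theta$ and $0\le\tau\le1/n$. Every nonnegative $f\in H^1(\Sn)\setminus\{0\}$ satisfies
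\[
|f|_p^2\le\sum_{k\ge0}\gamma_kf_k^2+\tau\eps\Big(3\sum_{k\ge2}k^2f_k^2-\frac{1-\theta}{54}\,\frac{f_1^4}{|f|_p^2}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is smooth and positive, with $|f|_p=1$. Set $\mathsf e=(1-|f|_2^2)/\eps$ and $\mathsf i=|\nabla f|_2^2$. We use the following form of the improved inequality of \cite{DEKL}:
\begin{equation}\label{improved}
\mathsf i\ge n\Big(\mathsf e+\frac\Gamma2\mathsf e^2\Big),\qquad
\Gamma=\frac{(p-1)\big(4n-1-(n-1)^2\eps\big)}{(n+2)^2}\ge\frac{1-\theta}{3n}.
\end{equation}
We recall its proof. Let $f^p$ evolve by the heat flow. Then $\mathsf e'=-2\mathsf i$ and
\[
-\tfrac12\mathsf i'=\int(\Delta f)^2+(p-1)\int\Delta f\,\frac{|\nabla f|^2}f .
\]
If $D$ is the trace-free Hessian of $f$, then
\begin{gather*}
\int(\Delta f)^2\ge\frac n{n-1}\int|D|^2+n\mathsf i,\\
\int\Delta f\,\frac{|\nabla f|^2}f=\frac n{n+2}\int\Big(\frac{|\nabla f|^4}{f^2}-\frac{2D(\nabla f,\nabla f)}f\Big),
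\end{gather*}
the terms with $D$ being absent for $n=1$. Use $D(\nabla f,\nabla f)^2\le\frac{n-1}n|D|^2|\nabla f|^4$ and complete the square to get
\[
-\tfrac12\mathsf i'\ge n\mathsf i+\Gamma\int\frac{|\nabla f|^4}{f^2}\ge n\mathsf i+\Gamma\mathsf i^2 .
\]
Thus $(\mathsf i-n\mathsf e)'\le\Gamma\mathsf i\,\mathsf e'$. Both $\mathsf i$ and $\mathsf e$ tend to zero along the flow. This gives first $\mathsf i\ge n\mathsf e$, and then \eqref{improved}.

Since $f_0=|f|_1$, interpolation between $L^1$ and $L^p$ gives
\[
|f|_2^2\le(f_0^2/|f|_2^2)^{\eps/p}\le(1-f_1^2)^{\eps/p}\le1-\eps f_1^2/3 .
\]
Hence $\mathsf e\ge f_1^2/3$, and \eqref{improved} implies
\begin{equation}\label{local}
1\le\sum_kB_kf_k^2-\frac{(1-\theta)\eps}{54n}f_1^4,\qquad B_k=1+\eps k+\frac\eps nk(k-1).
\end{equation}
From $\gamma_{k+1}-\gamma_k\ge\eps(1-kp/n)$ we get $B_k-\gamma_k\le3\eps k(k-1)/n$. To conclude, add $n\tau$ times \eqref{local} to $1-n\tau$ times \eqref{beckner}.
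\end{proof}

\begin{proposition}\label{p:main}
If $\eps$ is small, $h\le h_0$ and \eqref{stable} holds, then every ground state is radial.
\end{proposition}

\begin{proof}
Let $w>0$ be a minimizer with $\|\rho\|_p=1$, and put $\E_k=Q_{\mu_k}(w_k)$. By \eqref{modes}, $\sum\E_k\le\sigma(m)$. Let $\tau=c_0h^2/\eps$, with $c_0>0$ small, to be fixed. Then $n\tau\le c_0C_1(2M+1)\le1$.

Apply Lemma~\ref{l:sphere} to $w(t,\cdot)$, with $\tau\min\{1,\rho(t)^{-\eps}\}$ in place of $\tau$. Multiply by $e^{-t}\rho^\eps$ and integrate in $t$. H\"older's inequality gives
\[
\int e^{-t}\rho^\eps\sum_k\gamma_kw_k^2\le\|w_0^2+(p-1)w_1^2\|_{p/2}+\sum_{k\ge2}\gamma_k\|w_k\|_p^2 .
\]
Since $\|\rho\|_2\le1$, the Cauchy--Schwarz inequality gives
\[
\int e^{-t}\min\{1,\rho^\eps\}\frac{w_1^4}{\rho^2}\ge\int e^{-t}\frac{w_1^4}{1+\rho^2}\ge\frac12\|w_1\|_2^4 .
\]
We obtain
\begin{multline}\label{sum}
1+\frac{1-\theta}{108}\,c_0h^2\|w_1\|_2^4\le\|w_0^2+(p-1)w_1^2\|_{p/2}\\
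+\sum_{k\ge2}\big(\gamma_k\|w_k\|_p^2+3c_0k^2h^2\|w_k\|_2^2\big).
\end{multline}
For $k\ge2$, Lemma~\ref{l:gap} and the bound $\Lambda(\mu_k)\ge\max\{1,k^2h^2\}$ give
\[
\gamma_k\|w_k\|_p^2\le\big(1-c\min\{1,k^2h^2\}\big)\frac{\E_k}{\sigma(m)},\qquad
k^2h^2\|w_k\|_2^2\le\min\{1,k^2h^2\}\,\E_k .
\]
We fix $c_0$ so small that the $k$-th term of the sum in \eqref{sum} is at most $\E_k/\sigma(m)-ch^2\E_k$.

Next apply \eqref{two} to $w_0,w_1$, with $\mu=\mu_1$ and $\lambda=p-1$. By \eqref{stable}, $\lambda/\Lambda_{W_m}(\mu_1)\le1/\sigma(m)$. Also $|s_1|\le C\|w_1\|_2$, because $W_m\le Ce^{-t}$. Setting
\[
Z=Q_m(\eta_0)+Q_{\mu_1}(\eta_1)+\sum_{k\ge2}\E_k,
\]
we arrive at
\begin{equation}\label{final}
1+ch^2(Z+s_1^4)\le\frac{\sum_k\E_k}{\sigma(m)}+C\eps h^2\frac{s_1^4}{s_0^2+s_1^2}.
\end{equation}
The first term on the right is at most $1$. Hence
\[
Z+s_1^4\le C\eps\frac{s_1^4}{s_0^2+s_1^2}\le C(s_0^2+s_1^2).
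\]
In particular $\sum\E_k\le C(s_0^2+s_1^2)$, and then \eqref{final} forces $s_0^2+s_1^2\ge c$. It follows that $Z+s_1^4\le C\eps s_1^4$. For $\eps$ small this means $Z=s_1=0$, so $w_k=0$ for all $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ball}]
The parameter $h$ is a decreasing function of $\alpha$, and its range contains $(0,1/2)$. For $\eps$ small, $h_0<1/2$. If $h\ge h_0$, ground states are radial by Lemmas~\ref{l:crit} and~\ref{l:step}. Since $\Lambda_{W_m}\ge\sigma$, Lemma~\ref{l:step} also gives $F(h_0)>\log(1+\eps)$.

For $h\le h_0$ write $F(h)=\int_\nu^{\nu+1}h\,g'(sh)\,ds$, and recall that $g$ depends on $h$ through $W_{\nu h}$. For a fixed weight, the $h$-derivative of the integrand is at least $c$, by \eqref{convex}. So for $h<h'\le h_0$, Lemmas~\ref{l:linear} and~\ref{l:U} give
\begin{equation}\label{monotone}
F(h')-F(h)\ge c(h'-h)-Ch\|W_{\nu h'}-W_{\nu h}\|_Y\ge(c-C\eps M)(h'-h).
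\end{equation}
Thus $F$ is strictly increasing. It is also continuous, with $F(0+)=0$. Let $h^*\in(0,h_0)$ be the unique solution of $F(h^*)=\log(1+\eps)$, and let $\alpha^*$ be the corresponding value of $\alpha$.

If $h^*\le h\le h_0$, ground states are radial by Proposition~\ref{p:main}. Since $u_\alpha$ is the only radial solution, i) follows. If $h<h^*$, then \eqref{stable} fails. Ground states have Morse index one, so ii) follows.
\end{proof}

\section{Behaviour of the ground states near the threshold}\label{s:near}

We keep the assumptions of Theorem~\ref{t:ball}.

\begin{proposition}\label{p:value}
Let $\bar m\ge0$ be defined by $\varphi(\bar m)=(N-2)(p-2)/2$. Then
\[
\Big|\alpha^*-\frac1{p-2}\,\frac{\Lambda'(\bar m)}{\Lambda(\bar m)}\Big|\le C .
\]
In particular, for fixed $N$,
\[
\lim_{p\to2}(p-2)\,\alpha^*=\frac4{j_0}\,\frac{dj_\ell}{d\ell}\Big|_{\ell=0}\approx2.57 .
\]
\end{proposition}

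\begin{proof}
At $h=h^*$, \eqref{convex} gives $\log(1+\eps)=h\big(\Lambda'(m)/\Lambda(m)+O(\eps)\big)$. Therefore
\[
1/h=\eps^{-1}\Lambda'(m)/\Lambda(m)+O(1),\qquad\varphi(m)=\nu\eps+O(\eps).
\]
By Lemma~\ref{l:bessel}, $m=\bar m+O(\eps)$. Finally $\alpha^*=1/h+O(1)$.
\end{proof}

\begin{proposition}
For $\alpha>\alpha^*$ close to $\alpha^*$ the ground state is unique up to rotations. It converges to $u_{\alpha^*}$ in $C^1(\overline\Omega)$ as $\alpha\downarrow\alpha^*$.
\end{proposition}

\begin{proof}
Convergence follows from subcritical compactness and Theorem~\ref{t:ball} i). Ground states are axially symmetric \cite{SW}, so we may work with functions of $|x|$ and $x_1$. The map
\[
(\alpha,u)\mapsto u-(-\Delta)^{-1}(|x|^\alpha u^{p-1})
\]
is real analytic for $\alpha>0$ and $u$ in the interior of the positive cone of $C^1_0(\overline\Omega)$. Its linearization at $u_{\alpha^*}$ has no radial kernel, by Lemma~\ref{l:linear} iii). So the kernel is spanned by the function corresponding to $\psi_{\mu_1,W_m}(t)\,\omega_1$. By \eqref{monotone}, the associated eigenvalue crosses zero with nonzero speed.

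By the Crandall--Rabinowitz theorem \cite{CR}, the nearby nonradial solutions form one analytic curve $(\alpha(s),u(s))$. We parametrize it by the component along the kernel, so that the reflection $x_1\mapsto-x_1$ changes $s$ into $-s$. The even function $\alpha(s)$ is not constant, because the curve contains the ground states for $\alpha\downarrow\alpha^*$. Hence it is injective for small $s>0$. This leaves only one pair of solutions, which are mirror images of each other.
\end{proof}

\section{Symmetry breaking and symmetry restoration in the annulus}\label{s:annulus}

Now let $\Omega=\{1<|x|<3\}$ and $\Psi_\alpha=||x|-2|^\alpha$. We fix $\theta\in(0,1)$, take $p=2+\theta(2^*-2)$, and let $N\to\infty$. Define
\[
m_\theta=\varphi^{-1}(2\theta),\qquad a_\theta=\frac1{2m_\theta}.
\]
By Proposition~\ref{p:value}, the threshold for the ball is $a_\theta N+O(1)$.

\begin{theorem}\label{t:annulus}
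There are $a_0\in(a_\theta/3,a_\theta)$ and $\delta_0>0$ with the following property. Let $\alpha=\alpha_N$ satisfy $\alpha_N/N\to a\in(0,\infty)$. Then, for $N$ large,
\begin{itemize}
\item[i)] if $a<a_\theta/3$, every ground state is radial;
\item[ii)] if $a>a_\theta/3$ and $a\ne a_\theta$, no ground state is radial;
\item[iii)] if $a_0<a<a_\theta$, every least energy radial solution is linearly stable, although it is not a ground state;
\item[iv)] if $\alpha_N=a_\theta N-\delta\sqrt N$ with $\delta\in(0,\delta_0)$ fixed, every ground state is radial.
\end{itemize}
\end{theorem}

Thus, in every sufficiently high dimension, there are $\alpha^{(1)}<\alpha^{(2)}<\alpha^{(3)}<\alpha^{(4)}$ at which the ground states are, in this order, radial, nonradial, radial and nonradial.

The mechanism is the following. Each boundary sphere carries a radial layer. The outer layer becomes unstable near $a_\theta N/3$ and the inner one near $a_\theta N$. Beyond $a_\theta N/3$ the lowest energy is independent of the sphere to leading order, and the inner layer attains it near its own threshold. At the next order the inner sphere is favoured.

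Put
\[
b=2-2\theta,\qquad d=\frac{n\eps}p=2\theta+O(1/N),
\]
and note that $1+2/p-d=2b/p$. Writing $u=|x|^{-\nu}w(\log|x|,\omega)$ leads to the levels
\[
T(\mu)=\min_{v\in H^1_0(0,\log3)\setminus\{0\}}\frac{\int(v'^2+\mu^2v^2)}{\left(\int K|v|^p\right)^{2/p}},\qquad K(t)=e^{bt}|e^t-2|^\alpha .
\]
The radial level is $T(\nu)$. The proof of Lemma~\ref{l:crit} shows that all ground states are radial if
\begin{equation}\label{critA}
T(\nu+k)>\gamma_kT(\nu)
\end{equation}
for every $k\ge1$. We set
\begin{gather*}
H(\mu)=\log\big(\alpha^{-2b/p}\mu^{-d}\,T(\mu)\big),\\
\Phi_N(x)=\log\sigma(x)-d\log x,\qquad\Phi(x)=\log\Lambda(x)-2\theta\log x .
\end{gather*}
Since $\Phi'(x)=(\varphi(x)-2\theta)/x$, the only critical point of $\Phi$ is $m_\theta$, and it is a nondegenerate minimum. By Lemma~\ref{l:U}, locally uniformly in $(0,\infty)$,
\begin{equation}\label{PhiN}
\Phi_N=\Phi+O(1/N),\qquad\Phi_N'=\Phi'+O(1/N)\quad\text{a.e.}
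\end{equation}
Let $E_i(x)=\int_0^\infty t^ie^{-t}\psi_x^2\,dt$ for $i=1,2$. These are smooth functions of $x$.

\begin{lemma}\label{l:expansion}
Uniformly for $\mu/\alpha$ in compact subsets of $(0,\infty)$,
\[
H(\mu)=\min\{H_1(\mu),H_3(\mu)\}+o(1/N),\qquad H_r(\mu)=\Phi_N(x_r)+\frac{e_r(x_r)}\alpha,
\]
where
\[
x_1=\frac\mu{\alpha-b},\qquad x_3=\frac\mu{3\alpha+b},\qquad e_1=E_2-b^2,\qquad e_3=\frac{E_2+b^2}3 .
\]
Moreover $e_3(m_\theta)>e_1(m_\theta)$.
\end{lemma}

\begin{proof}
For $r\in\{1,3\}$ put $s=|t-\log r|$. Define $T_r(\mu)$ like $T(\mu)$, but on the half-line $s>0$ and with $K$ replaced by zero beyond $t=\log2$. Choose fixed smooth cut-off functions with $\chi_1^2+\chi_3^2=1$, such that $\chi_1=1$ for $e^t\le3/2$ and $\chi_3=1$ for $e^t\ge5/2$. The energies of $\chi_1v$ and $\chi_3v$ add up to at most $1+C\mu^{-2}$ times the energy of $v$. In the transition region, $K\le9\cdot2^{-\alpha}$. Also $T_r(\mu)$ is of order $N^2$, as we check below. The subadditivity of $z\mapsto z^{2/p}$ therefore gives
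\[
T(\mu)=\big(1+O(N^{-2})\big)\min\{T_1(\mu),T_3(\mu)\}.
\]

Let $\kappa_1=\alpha-b$, $\kappa_3=3\alpha+b$ and $\tau=\kappa_rs$. The weight in $T_r$ is $r^be^{-\tau}\zeta_r$, where
\[
\zeta_1=(2e^s-e^{2s})_+^\alpha,\qquad\zeta_3=(3e^{2s}-2e^{3s})_+^\alpha .
\]
We have $0\le\alpha(1-\zeta_r)\le C\tau^2$, and $\alpha(1-\zeta_r)\to\tau^2/r$ pointwise.

Take a sequence along which $x_r\to x>0$. Consider the quotient $Q_{x_r}(v)/\|v\|_p^2$, and the same quotient with weight $e^{-\tau}\zeta_r$ in the denominator. Their normalized positive minimizers are bounded in $H^1$. They converge locally uniformly to $\psi_x$, because any limit minimizes $\Lambda(x)$. Testing each quotient with the minimizer of the other, and using dominated convergence, we get
\[
T_r(\mu)=r^{-2b/p}\kappa_r^{1+2/p}\,\sigma(x_r)\Big(1+\frac{E_2(x_r)}{r\alpha}+o(1/N)\Big).
\]
The expansion of $H$ follows, since $\frac{2b}p\log\frac{\kappa_r}{r\alpha}$ equals $-b^2/\alpha+o(1/N)$ for $r=1$, and $b^2/(3\alpha)+o(1/N)$ for $r=3$.

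It remains to show that $e_3-e_1=\frac23(2b^2-E_2)$ is positive at $m_\theta$. The first eigenvalue for the weight $e^{-\kappa t}$ is $\kappa^2\Lambda(x/\kappa)$. Differentiating at $\kappa=1$ gives $E_1=2-\varphi$, so $E_1(m_\theta)=b$. The product formula for $J_{2x}$ shows that $\psi_x$ is log-concave. Hence $G(t)=\int_t^\infty e^{-s}\psi_x^2\,ds$ is log-concave as well, with $G(0)=1$, and so
\[
G(s+t)\le G(s)G(t).
\]
Equality cannot hold identically, because $G'(0)=0$. Integrating over $s,t>0$ gives $E_2<2E_1^2$.
\end{proof}

The next lemma reduces \eqref{critA} to estimates on values of $H$. We write $y(\mu)=\mu^2/\nu^2-1$.

\begin{lemma}\label{l:reduce}
There is $L>1$ such that, for $N$ large, \eqref{critA} holds in each of the following cases:
\begin{itemize}
\item[a)] $H(\nu+k)-H(\nu)\ge N^{-3/2}$;
\item[b)] $\nu+k\ge L\nu$;
\item[c)] $\nu+k\le\mu_\circ$ for some $\mu_\circ$ with $y(\mu_\circ)\ge1/N$ and $H(\mu_\circ)-H(\nu)\ge y(\mu_\circ)^2$.
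\end{itemize}
\end{lemma}

\begin{proof}
With $z=k+\nu+1/2$ we have $\gamma_{k+1}/\gamma_k=(z+d/2)/(z-d/2)$. Hence
\[
\log\frac{\gamma_{k+1}}{\gamma_k}=d\log\frac{z+1/2}{z-1/2}+O(z^{-3}).
\]
Summing, we see that \eqref{critA} follows from
\begin{equation}\label{need}
H(\nu+k)-H(\nu)>CN^{-3}\min\{k,N\}.
\end{equation}
This proves a).

From $K\le9$ and $\mu v^2\le\int(v'^2+\mu^2v^2)$ we get $T(\mu)\ge\mu^{1+2/p}/9$. So $H(\mu)\ge\frac{2b}p\log(\mu/\alpha)-\log9$. Since $H(\nu)$ is bounded by Lemma~\ref{l:expansion}, b) follows from a).

Finally, $T$ is concave in $\mu^2$ and $d\le2$, so $H-y^2/2$ is a concave function of $y\ge0$. In case c) this gives
\[
H(\nu+k)-H(\nu)\ge\tfrac12\,y(\nu+k)\,y(\mu_\circ)\ge\frac k{\nu N},
\]
and \eqref{need} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:annulus}]
Let $x=1/(2a)$. By Lemma~\ref{l:expansion} and \eqref{PhiN}, locally uniformly in $z>0$,
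\[
H(z\nu)\to H_\infty(z):=\min\{\Phi(zx),\Phi(zx/3)\}.
\]

i) Here $x/3>m_\theta$. So $H_\infty(z)=\Phi(zx/3)$ for $z\ge1$, and this function has positive derivative there. Take $\mu_\circ=z_\circ\nu$, with $z_\circ>1$ fixed and close to $1$. Then every $k\ge1$ falls under one of the cases of Lemma~\ref{l:reduce}.

ii) Now $z=3m_\theta/x>1$, and $H_\infty(z)=\Phi(m_\theta)<H_\infty(1)$. Let $\varrho=\sqrt{1-z^{-2}}$ and
\[
J(\omega)=\Big(\frac{\sqrt{1-\varrho^2}}{1-\varrho\,\omega_1}\Big)^n,\qquad f=J^{1/p}.
\]
The measure $J\,d\omega$ is the image of $d\omega$ under a conformal map that sends $\omega_1$ to $(\omega_1+\varrho)/(1+\varrho\omega_1)$. Thus $|f|_p=1$, and $\omega_1\to\varrho$ in probability with respect to $J\,d\omega$ as $N\to\infty$. We have
\[
f^2=J\Big(\frac{1-\varrho\,\omega_1}{\sqrt{1-\varrho^2}}\Big)^d,\qquad
|\nabla f|^2=f^2\,\frac{n^2}{p^2}\,\frac{\varrho^2(1-\omega_1^2)}{(1-\varrho\,\omega_1)^2}.
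\]
Hence $|f|_2^2\to z^{-2\theta}$, and $\mu=(\nu^2+|\nabla f|_2^2/|f|_2^2)^{1/2}$ satisfies $\mu/\nu\to z$. If $v$ attains $T(\mu)$, the Rayleigh quotient of $w=v(t)f(\omega)$, divided by the radial level, is
\[
\frac{T(\mu)\,|f|_2^2}{T(\nu)}\to e^{H_\infty(z)-H_\infty(1)}<1 .
\]

iii) Choose $a_0$ so that $a_0<a<a_\theta$ implies $\Phi(x)<\Phi(x/3)$. For such $a$ we have $x>m_\theta$. So $H_\infty(z)=\Phi(zx)$ near $z=1$, with positive derivative. Lemma~\ref{l:reduce} c) gives $T(\nu+1)>(p-1)T(\nu)$.

Let $U$ be a positive minimizer for $T(\nu)$ with $\int KU^p=1$. By H\"older's inequality, for $k\ge1$ and $v\ne0$,
\[
\int\big(v'^2+(\nu+k)^2v^2\big)\ge T(\nu+1)\int KU^\eps v^2>(p-1)T(\nu)\int KU^\eps v^2 .
\]
So the linearization is positive on all nonradial harmonics. On radial functions it has exactly one negative direction, because $U$ is a minimizer.

iv) Constants below do not depend on $\delta$. At $\mu=\nu$ we have $x_3\to m_\theta/3$ and
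\[
x_1=m_\theta+\big(m_\theta\delta/a_\theta+o(1)\big)N^{-1/2}.
\]
By Lemma~\ref{l:expansion} and \eqref{PhiN}, for $N$ large,
\[
H(\nu)=H_1(\nu)+o(1/N)\le\Phi_N(m_\theta)+\frac{e_1(m_\theta)+C\delta^2}\alpha .
\]
Let $\nu\le\mu\le L\nu$. Again by \eqref{PhiN},
\[
\Phi_N(x_3)\ge\Phi_N(m_\theta)+c(x_3-m_\theta)^2-CN^{-2}.
\]
As $e_3$ is locally Lipschitz, this gives $H_3(\mu)\ge\Phi_N(m_\theta)+e_3(m_\theta)/\alpha-CN^{-2}$. Since $e_3(m_\theta)>e_1(m_\theta)$, we can fix $\delta_0$ so that
\[
H_3(\mu)-H(\nu)\ge c/N .
\]
In the same range of $\mu$ we have $\Phi_N'(x_1)\ge c\delta N^{-1/2}$ almost everywhere, while the derivative of $e_1/\alpha$ is $O(1/N)$. Hence
\[
H_1(\mu)-H_1(\nu)\ge c\,\delta N^{-1/2}y(\mu).
\]
Define $\mu_\circ$ by $y(\mu_\circ)=\delta'N^{-1/2}$, where $\delta'>0$ is fixed and small compared with $\delta$. For $\mu_\circ\le\mu\le L\nu$ the last two bounds give
\[
H(\mu)-H(\nu)\ge\frac{c\min\{1,\delta\delta'\}-o(1)}N\ge\frac{\delta'^2}N=y(\mu_\circ)^2 .
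\]
So every $k\ge1$ falls under one of the cases of Lemma~\ref{l:reduce}, and all ground states are radial.
\end{proof}

\end{document}
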